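\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\lu}{\underline{u}}
\newcommand{\uu}{\overline{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Scalar field equations for nonlocal quadratic forms\\ without symmetry or scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $Iu=f(u)$ in $\R^N$, $N\ge2$, where $I$ is the nonlocal operator associated with an even kernel $j\ge0$ such that $\min\{1,|\cdot|^2\}j\in L^1(\R^N)$ and $j\notin L^1(\R^N)$. The kernel need not be radial, monotone or regular, and it need not have an order. For continuous nonlinearities $f$ with negative slope at zero and admissible growth, we prove that a positive solution of finite energy exists if and only if $\int_0^\zeta f>0$ for some $\zeta>0$. Thus the Berestycki--Lions criterion holds for every nonintegrable kernel. It fails for every integrable one. We also identify the least energy of positive solutions with the mountain pass value, and we obtain ground states. The main tool is a substitute for the Pohozaev identity, in which dilations of a solution are replaced by minima and maxima of its translates.
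\end{abstract}

\section{Introduction}

This paper concerns the scalar field equation
\begin{equation}\label{eq}
Iu=f(u)\quad\text{in }\R^N,\qquad\text{where}\quad Iu(x)=P.V.\int_{\R^N}(u(x)-u(y))j(x-y)\,dy .
\end{equation}
On the measurable kernel $j:\R^N\to[0,\infty]$ we impose the two hypotheses of Jarohs and Weth \cite{JW}:
\begin{align*}
&(A1)\qquad j(z)=j(-z)\quad\text{and}\quad 0<\int_{\R^N}\min\{1,|z|^2\}j(z)\,dz<\infty;\\
&(A2)\qquad \int_{\R^N}j(z)\,dz=\infty .
\end{align*}
Apart from fractional Laplacians, they allow arbitrarily weak singularities, different orders in different directions, and kernels that vanish on most of every ball. The corresponding form and Hilbert space are
\[
\cE(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))j(x-y)\,dx\,dy,\qquad
\cD^j=\{u\in L^2(\R^N):\cE(u)<\infty\},
\]
where $\cE(u):=\cE(u,u)$, and the norm is given by $\|u\|^2=\cE(u)+\|u\|_2^2$.

Let $f\in C([0,\infty))$ and $F(t)=\int_0^tf$. We always assume
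\[
(f1)\qquad -\infty<\liminf_{t\to0^+}\frac{f(t)}t\le\limsup_{t\to0^+}\frac{f(t)}t<0 .
\]
Let $X$ be the cone of nonnegative functions in $\cD^j\cap L^\infty(\R^N)$, with the topology given by $\|\cdot\|+\|\cdot\|_\infty$. A \emph{positive solution} of \eqref{eq} is a function $u\in X\setminus\{0\}$ such that $\cE(u,\phi)=\int f(u)\phi$ for all $\phi\in\cD^j$. We shall see that such a function is continuous and strictly positive, and that it tends to zero at infinity. Its energy is
\[
J(u)=\frac12\cE(u)-\int_{\R^N}F(u)\,dx .
\]

For the Laplacian and $f$ of subcritical growth, the theorem of Berestycki and Lions \cite{BL} (see \cite{BGK} for $N=2$) says that a positive solution exists exactly when
\[
(BL)\qquad F(\zeta)>0\quad\text{for some }\zeta>0 .
\]
Existence under $(BL)$ has been extended to $(-\Delta)^s$ in \cite{CW,BKS}, to $(1-\Delta)^s$ in \cite{Ik}, and to an abstract class of functionals with scaling laws in \cite{ADS}. All these works depend on the dilations $u\mapsto u(\cdot/t)$, which remove a Lagrange multiplier or turn an energy bound into a norm bound. Most of them also obtain compactness from radial symmetry.

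For a general kernel, neither tool is available. If $\psi$ is the Fourier symbol of $I$, dilations formally give the Pohozaev identity
$2N J(u)=\int\xi\cdot\nabla\psi\,|\hat u|^2\,d\xi$, but $\psi$ need not be differentiable or increasing along rays. The compactness problem was solved in \cite{JW}, where $(A1)$ and $(A2)$ are shown to imply local compactness of $\cD^j\hookrightarrow L^2(\R^N)$ and a nonvanishing alternative for \emph{bounded} sequences. These results are applied there to a constrained maximization problem under a monotonicity condition on the nonlinearity. The resulting Euler--Lagrange equation contains an unknown multiplier. Our purpose is to decide when \eqref{eq} itself has a solution.

Our growth hypothesis is the following.
\begin{itemize}
\item[$(f2)$] At least one of these conditions holds.
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{t\to\infty}f(t)/t<\infty$.
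\item[(b)] There are $c_0,r_0>0$ and $s\in[0,1)$ with $2s<N$ such that $j(z)\ge c_0|z|^{-N-2s}$ for $0<|z|<r_0$, and
\[
\liminf_{t\to\infty}\frac{f(t)}{t\,\Lambda_s(t)}\le0,\qquad\text{where}\quad
\Lambda_s(t)=\begin{cases}t^{4s/(N-2s)},&s>0,\\ \log t,&s=0.\end{cases}
\]
\end{itemize}
\end{itemize}
Case (a) asks nothing more of the kernel, and case (b) asks only for a lower bound. Our main result reads as follows.

\begin{thm}\label{main}
Let $N\ge2$, and assume $(A1)$, $(A2)$, $(f1)$ and $(f2)$. Then \eqref{eq} has a positive solution if and only if $(BL)$ holds.
\end{thm}

For example, let $\omega>0$. Whatever the kernel, the cubic--quintic equation $Iu+\omega u=u^3-u^5$ has a positive solution if and only if $\omega<3/16$.

Hypothesis $(A2)$ is exactly what is needed. For \emph{every} integrable kernel satisfying $(A1)$, the equivalence in Theorem~\ref{main} fails for some $f$; see Remark~\ref{integrable}. The exponent in (b) is sharp for $s>0$, since the Pohozaev identity excludes solutions of $(-\Delta)^su+u=u^p$ when $p\ge\frac{N+2s}{N-2s}$ (see \cite{CW}). As $s$ may be arbitrarily small, no power $t^p$ with $p>1$ can replace $t$ in (a). Note also that $(f2)$ restricts $f$ only along a sequence tending to infinity. We do not know whether the pointwise bound on $j$ in (b) can be replaced by the corresponding Sobolev inequality.

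The next theorem deals with the least energy. Put
\[
\Gamma=\{\gamma\in C([0,1],X):\gamma(0)=0,\ J(\gamma(1))<0\},\qquad b=\inf_{\gamma\in\Gamma}\max_{[0,1]}J\circ\gamma .
\]

\begin{thm}\label{ground}
Under the assumptions of Theorem~\ref{main}, suppose that $(BL)$ holds.
\begin{enumerate}
\item[(i)] The infimum of $J$ over all positive solutions equals $b$.
\item[(ii)] Suppose also that $f$ does not change sign near infinity, and that $(f2)$ holds with $\limsup$ in place of $\liminf$. Then for each $A>0$ the positive solutions with $J(u)\le A$ form a bounded subset of $\cD^j\cap L^\infty(\R^N)$. Moreover, there is a positive solution with $J(u)=b>0$.
\end{enumerate}
\end{thm}

For the Laplacian, the characterization in (i) is due to Jeanjean and Tanaka \cite{JT}.

In dimension one, $(BL)$ is not sufficient even for $-u''=f(u)$. The condition found in \cite{BL} for that equation also turns out to be sufficient for all kernels.

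\begin{thm}\label{oned}
Let $N=1$, and assume $(A1)$, $(A2)$, $(f1)$ and $(f2)$. If $F$ has a first positive zero $\zeta_0$ and $f(\zeta_0)>0$, then \eqref{eq} has a positive solution.
\end{thm}

The proofs use the only invariance which is left, namely translation invariance, together with the sign of $j$. For $\rho\ge0$ we consider the envelopes
\[
\lu_\rho(x)=\min_{|h|\le\rho}u(x+h),\qquad \uu_\rho(x)=\max_{|h|\le\rho}u(x+h).
\]
They shrink and enlarge the level sets of $u$, as dilations would. The following result shows that the energy along this family is largest at $u$.

\begin{thm}\label{envelope}
Assume $(A1)$, $(A2)$ and $(f1)$, and let $u$ be a positive solution.
\begin{enumerate}
\item[(i)] For $\rho\ge0$ we have $\lu_\rho,\uu_\rho\in\cD^j$, $J(\lu_\rho)\le J(u)$ and $J(\uu_\rho)\le J(u)$.
\item[(ii)] $J(\phi)\ge0$ for every continuous $\phi\in\cD^j$ with $0\le\phi\le u$.
\item[(iii)] If $j\ge c>0$ a.e.\ on $\{|z|<3r\}$, $B$ is a ball of radius $r$, and $|h|\le r$, then
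\[
c\int_B\bigl(u(x)-u(x+h)\bigr)^+dx\;\int_B\bigl(u(x)-u(x-h)\bigr)^+dx\le 2J(u).
\]
\end{enumerate}
\end{thm}

Parts (i) and (ii), together with an isoperimetric inequality, prevent solutions of bounded energy from spreading out. Part (iii) limits their concentration. These a priori bounds are the core of the paper.

Some ingredients have a history. Envelopes over balls are a classical way to produce sub- and supersolutions, see e.g.\ \cite{Ca}. Integrating an equation along an ordered family is the idea of calibration, which was developed for nonlocal energies in \cite{CEF}. Products like the one in (iii) appear in \cite{CSV} for stable nonlocal minimal surfaces, whereas no stability is assumed here. Once the bounds are known, we follow a familiar scheme, used for the Laplacian in \cite{JL}. It combines the monotonicity trick of Struwe and Jeanjean \cite{St,Je} with a splitting of bounded Palais--Smale sequences. In our setting the splitting rests on \cite{JW}.

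Section~\ref{sec2} collects basic properties of solutions, and Section~\ref{sec3} contains the proof of Theorem~\ref{envelope}. The necessity of $(BL)$ and the a priori bounds are derived in Section~\ref{sec4}. Theorems~\ref{main} and~\ref{ground} are proved in Section~\ref{sec5}, and Theorem~\ref{oned} in Section~\ref{sec6}.

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\|\cdot\|_p$ for the norm of $L^p(\R^N)$. Except in Remark~\ref{integrable}, $(A1)$ and $(A2)$ are assumed throughout.

\section{Resolvent kernels and first properties of solutions}\label{sec2}

Let $\psi(\xi)=\int(1-\cos(\xi\cdot z))j(z)\,dz$. With the unitary Fourier transform, $\cE(v)=\int\psi|\hat v|^2\in[0,\infty]$ for all $v\in L^2(\R^N)$. For $n\in\N$ we put
\[
k_n=\min\{j,n\}1_{B_n},\qquad \kappa_n=\|k_n\|_1 .
\]
By $(A2)$ we have $\kappa_n\to\infty$, and we only consider $n$ with $\kappa_n>0$. As in \cite[Lemma 2.2]{JW}, Jensen's inequality gives
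\begin{equation}\label{average}
\|v-\kappa_n^{-1}k_n*v\|_2^2\le 2\kappa_n^{-1}\cE(v).
\end{equation}
The symbol associated with $k_n$ is a smooth minorant of $\psi$. It is positive away from $0$, has a positive definite Hessian at $0$, and tends to $\kappa_n$ at infinity. Hence $\psi(\xi)\ge c\min\{1,|\xi|^2\}$, and so
\begin{equation}\label{translation}
\|v(\cdot+h)-v\|_2^2\le C_j\,\cE(v)\qquad\text{for }|h|\le1 .
\end{equation}

To argue pointwise, we approximate $I$ by operators with integrable kernels.

\begin{lemma}\label{yosida}
For $\lambda>0$ there is an even probability density $w_\lambda\in L^1(\R^N)$ with characteristic function $\lambda/(\lambda+\psi)$. Let $I_\lambda$ and $\cE_\lambda$ be the operator and the form with kernel $j_\lambda=\lambda w_\lambda$, so that $I_\lambda v=\lambda(v-w_\lambda*v)$. As $\lambda\to\infty$, we have
\begin{enumerate}
\item[(i)] $w_\lambda*v\to v$ uniformly if $v$ is bounded and uniformly continuous;
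\item[(ii)] $\cE_\lambda(v)\uparrow\cE(v)$ for every $v\in L^2(\R^N)$;
\item[(iii)] $\liminf\int j_\lambda\Phi\ge\int j\,\Phi$ for every continuous $\Phi\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t$ be the probability measure with characteristic function $e^{-t\psi}$. For each $n$, it has the compound Poisson law $e^{-t\kappa_n}\sum_{i\ge0}t^ik_n^{*i}/i!$ as a convolution factor. Its singular part therefore has mass at most $e^{-t\kappa_n}$. Thus $p_t$ is absolutely continuous for $t>0$ (cf.\ \cite[Theorem 27.7]{Sa}), and we may take $w_\lambda=\int_0^\infty\lambda e^{-\lambda t}p_t\,dt$.

Since $\lambda/(\lambda+\psi)\to1$, the measures $w_\lambda\,dx$ converge weakly to the Dirac mass at $0$. This gives (i). The symbol $\lambda\psi/(\lambda+\psi)$ of $I_\lambda$ increases to $\psi$, which gives (ii). For $\Phi\in C_c^\infty(\R^N\setminus\{0\})$, Fourier inversion and dominated convergence yield
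\[
\int j_\lambda\Phi=-I_\lambda\Phi(0)\to-I\Phi(0)=\int j\,\Phi .
\]
Now (iii) follows by approximating a general $\Phi$ from below.
\end{proof}

By $(f1)$, there are $m,\delta>0$ with
\begin{equation}\label{mdelta}
f(t)\le-mt\qquad\text{for }0\le t\le\delta,
\end{equation}
and $f(t)/t$ is bounded on bounded subsets of $(0,\infty)$.

\begin{lemma}\label{basic}
Let $u$ be a positive solution and $S=\|u\|_\infty$.
\begin{enumerate}
\item[(i)] $u$ is uniformly continuous and tends to $0$ at infinity, and $\uu_\rho\in L^1(\R^N)$ for all $\rho\ge0$.
\item[(ii)] $\eps_\lambda:=\|I_\lambda u-f(u)\|_\infty\to0$ as $\lambda\to\infty$.
\item[(iii)] There is a point $x_0$ with $u(x_0)=S$ and
\begin{equation}\label{maxpoint}
f(S)\ge\int(S-u(x_0+z))j(z)\,dz>0 .
\end{equation}
In particular, $S>\delta$.
\item[(iv)] If $f(u)\ge-Ku$ with $K>0$, then for each $R>0$ there is $c=c(j,K,R)>0$ with
\[
u(x)\ge c\int_{B_R(x)}u\qquad\text{for all }x\in\R^N .
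\]
In particular, $u>0$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation means that $\psi\hat u=\widehat{f(u)}$. Equivalently,
\begin{equation}\label{resolvent}
u=w_\lambda*\bigl(u+\lambda^{-1}f(u)\bigr)\qquad\text{for all }\lambda>0 .
\end{equation}
So $u$ is uniformly continuous, and it tends to $0$ because it lies in $L^2$. By \eqref{mdelta}, $u+m^{-1}f(u)\le C1_{B_R}$ for some $C$ and $R$. Hence $\uu_\rho\le Cw_m*1_{B_{R+\rho}}\in L^1$, which proves (i).

Identity \eqref{resolvent} can be written as $I_\lambda u=w_\lambda*f(u)$, so (ii) follows from Lemma~\ref{yosida}(i).

At any maximum point, the first inequality in \eqref{maxpoint} follows from (ii) and Lemma~\ref{yosida}(iii). If we choose a maximum point $x_0$ with largest first coordinate, then $u(x_0+z)<S$ for $z_1>0$. Since $j$ is even and nontrivial, the second inequality follows.

For (iv), take $\lambda=2K$ in \eqref{resolvent} to get $u\ge q*u$ with $q=\frac12\min\{w_{2K},1\}$. The function $q*q$ is continuous and positive at $0$. As in \cite[Lemma 2.7]{FKV}, a sufficiently high convolution power of $q$ is thus bounded below by a positive constant on $B_R$. Iterating $u\ge q*u$ gives the claim.
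\end{proof}

\section{A substitute for the Pohozaev identity}\label{sec3}

In this section $u$ is a fixed positive solution. Let $Y$ be the set of nonnegative continuous functions in $L^1(\R^N)\cap L^\infty(\R^N)$. For $v\in Y$, the value $J(v)\in(-\infty,\infty]$ is well defined, and it is finite exactly when $v\in\cD^j$. By Lemma~\ref{yosida}, it is the increasing limit of
\[
J_\lambda(v)=\frac12\cE_\lambda(v)-\int F(v).
\]

\begin{lemma}\label{chain}
Let $(v_\tau)_{\tau\in[0,T]}$ be a nonincreasing or nondecreasing family in $Y$ such that $(\tau,x)\mapsto v_\tau(x)$ is continuous. Then
\[
J_\lambda(v_T)-J_\lambda(v_0)=\int_{\R^N}\int_0^T\bigl[I_\lambda v_\tau(x)-f(v_\tau(x))\bigr]\,d_\tau v_\tau(x)\,dx,
\]
where the inner integral is a Stieltjes integral in $\tau$.
\end{lemma}

\begin{proof}
By the chain rule for continuous functions of bounded variation,
\[
\Bigl[\tfrac14(v_\tau(x)-v_\tau(y))^2\Bigr]_{\tau=0}^{T}=\frac12\int_0^T(v_\tau(x)-v_\tau(y))\bigl(d_\tau v_\tau(x)-d_\tau v_\tau(y)\bigr)
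\]
and $F(v_T(x))-F(v_0(x))=\int_0^Tf(v_\tau(x))\,d_\tau v_\tau(x)$. We integrate the first identity against $j_\lambda(x-y)\,dx\,dy$, using that $j_\lambda$ is even, and the second against $dx$. All integrals converge absolutely. Indeed, $j_\lambda\in L^1$, the family is uniformly bounded, and the measure $|d_\tau v_\tau(x)|\,dx$ has mass $\|v_T-v_0\|_1<\infty$.
\end{proof}

We can evaluate the integrand wherever a function $v\in Y$ agrees with a translate of $u$. If $v(x)=u(x+h)$, then
\[
I_\lambda v(x)=I_\lambda u(x+h)+\int\bigl(u(x+h+z)-v(x+z)\bigr)j_\lambda(z)\,dz .
\]
With $\eps_\lambda$ from Lemma~\ref{basic}(ii), this gives
\begin{equation}\label{touch}
\Bigl|I_\lambda v(x)-f(v(x))-\int\bigl(u(x+h+z)-v(x+z)\bigr)j_\lambda(z)\,dz\Bigr|\le\eps_\lambda .
\end{equation}

\begin{prop}\label{compare}
Let $\phi\in Y$ and $\rho\ge0$.
\begin{enumerate}
\item[(i)] If $\phi\le u$, then $J(\min\{\phi,\lu_\rho\})\le J(\phi)$ and $J(\phi)\ge0$.
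\item[(ii)] If $\phi\ge u$, then $J(\max\{\phi,\uu_\rho\})\le J(\phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We apply Lemma~\ref{chain} to $v_\tau=\min\{\phi,\lu_\tau\}$, $0\le\tau\le\rho$. Note that $v_0=\phi$. For fixed $x$, the nonpositive measure $d_\tau v_\tau(x)$ is carried by the set of $\tau$ with $\lu_\tau(x)\le\phi(x)$. For such $\tau$ there is $h$ with $|h|\le\tau$ and $v_\tau(x)=u(x+h)$, and we have $v_\tau\le u(\cdot+h)$ on $\R^N$. So \eqref{touch} gives $I_\lambda v_\tau(x)-f(v_\tau(x))\ge-\eps_\lambda$. Therefore
\[
J_\lambda(v_\rho)\le J_\lambda(\phi)+\eps_\lambda\|u\|_1,
\]
and $\lambda\to\infty$ yields $J(v_\rho)\le J(\phi)$. In particular, $J(\phi)\ge-\int F(v_\rho)$. As $\rho\to\infty$ we have $v_\rho\to0$ pointwise, and dominated convergence gives $J(\phi)\ge0$.

(ii) Now take $v_\tau=\max\{\phi,\uu_\tau\}$, which lies in $Y$ by Lemma~\ref{basic}(i). The nonnegative measure $d_\tau v_\tau(x)$ is carried by values of $\tau$ for which $v_\tau(x)=u(x+h)$ and $v_\tau\ge u(\cdot+h)$ for some $h$. For these, $I_\lambda v_\tau(x)-f(v_\tau(x))\le\eps_\lambda$. Hence $J_\lambda(v_\rho)\le J_\lambda(\phi)+\eps_\lambda\|\uu_\rho\|_1$, and we let $\lambda\to\infty$.
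\end{proof}

\begin{proof}[Proof of Theorem~\ref{envelope}]
Part (i) is Proposition~\ref{compare} with $\phi=u$, and part (ii) is contained in the same proposition. For (iii) we take minima along a segment and keep the integral term in \eqref{touch}. For $\tau\in[0,1]$ let
\[
a^\pm_\tau(x)=u(x)-\min_{0\le\sigma\le\tau}u(x\pm\sigma h),\qquad \alpha_\pm(\tau)=\int_Ba^\pm_\tau\,dx .
\]
These quantities are continuous and nondecreasing in $\tau$, and they vanish at $\tau=0$. Put $v_\tau=u-a_\tau^+$. Then
\[
u(y+\tau h)-v_\tau(y)=a_\tau^-(y+\tau h)\ge0\qquad\text{for all }y .
\]
The running minimum $\tau\mapsto v_\tau(x)$ is locally constant where $v_\tau(x)<u(x+\tau h)$. So the measure $-d_\tau v_\tau(x)=d_\tau a^+_\tau(x)$ is carried by the set of $\tau$ with $v_\tau(x)=u(x+\tau h)$. Lemma~\ref{chain} and \eqref{touch} give
\[
J_\lambda(u)+\eps_\lambda\|u\|_1\ge J_\lambda(v_1)+\int j_\lambda\Phi,\qquad
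\Phi(z):=\int_B\int_0^1a_\tau^-(x+z+\tau h)\,d_\tau a_\tau^+(x)\,dx .
\]
The function $\Phi$ is nonnegative, and it is continuous because $u$ is uniformly continuous. Moreover, $J(v_1)\ge0$ by Proposition~\ref{compare}(i). Letting $\lambda\to\infty$ and using Lemma~\ref{yosida}(iii), we find
\[
J(u)\ge c\int_{B_{3r}}\Phi\,dz\ge c\int_0^1\alpha_-\,d\alpha_+ .
\]
In the last step we used that $B\subset B_{3r}(x+\tau h)$ for $x\in B$. Replacing $h$ by $-h$ gives $J(u)\ge c\int_0^1\alpha_+\,d\alpha_-$. The sum of the two inequalities is $2J(u)\ge c\,\alpha_+(1)\alpha_-(1)$. Since $a_1^\pm\ge(u-u(\cdot\pm h))^+$, the proof is complete.
\end{proof}

\section{A priori bounds}\label{sec4}

In this section $N\ge2$. With $m,\delta$ as in \eqref{mdelta}, we put
\[
D(v)=\frac12\cE(v)+\frac m2\int_{\{v\le\delta\}}v^2\,dx\qquad\text{for }v\in X .
\]
Then
\begin{equation}\label{JD}
J(v)\ge D(v)-\int_{\{v>\delta\}}F(v)\,dx .
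\end{equation}
The quantity $D(v)$ acts as a perimeter of the set $\{v>\delta\}$ at unit scale.

\begin{lemma}\label{iso}
There are a constant $C_1$ and a function $V:(0,\infty)\to(0,\infty)$, depending only on $j,m,\delta$, with the following properties. If $v\in X$ and $E=\{v>\delta\}$, then
\begin{equation}\label{isoeq}
\int_E|B_r(x)\setminus E|\,dx\le C_1(1+r)|B_r|\,D(v)\qquad\text{for all }r>0,
\end{equation}
and $D(v)\le a$ implies $|E|\le V(a)$.
\end{lemma}

\begin{proof}
The function $\tilde v=\min\{v/\delta,1\}$ satisfies $\cE(\tilde v)+\|\tilde v-1_E\|_2^2\le C D(v)$. By \eqref{translation},
\[
|E\triangle(E-h)|=\|1_E(\cdot+h)-1_E\|_2^2\le C_1D(v)\qquad\text{for }|h|\le1 .
\]
The triangle inequality then gives $|E\triangle(E-h)|\le C_1(1+|h|)D(v)$ for all $h$. The left side of \eqref{isoeq} equals $\int_{B_r}|E\setminus(E-h)|\,dh$, so \eqref{isoeq} follows.

Since $v\in L^2$, we have $|E|<\infty$. If $|E|>0$, choose $r$ with $|B_r|=2|E|$. Then \eqref{isoeq} gives $|B_r|\le4C_1(1+r)D(v)$. As $N\ge2$, this bounds $r$ in terms of $a$.
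\end{proof}

We can already show that $(BL)$ is necessary.

\begin{cor}\label{necessary}
If $u$ is a positive solution, then $F(t)>0$ for some $t\in(0,\|u\|_\infty]$.
\end{cor}

\begin{proof}
Otherwise \eqref{JD} and Theorem~\ref{envelope}(i) give $D(\uu_\rho)\le J(\uu_\rho)\le J(u)$ for all $\rho$. By Lemma~\ref{iso}, the measure of $\{\uu_\rho>\delta\}$ stays bounded as $\rho\to\infty$. But this set contains a ball of radius $\rho$, because $\|u\|_\infty>\delta$.
\end{proof}

We need bounds which are uniform in the nonlinearity. Fix $m,\delta,K,\zeta,\eta>0$, and let $\cF$ be the class of all $f\in C([0,\infty))$ with
\begin{equation}\label{class}
f(t)\ge-Kt\ \text{ on }[0,\infty),\qquad f(t)\le-mt\ \text{ on }[0,\delta],\qquad F(\zeta)\ge\eta .
\end{equation}
No upper growth condition is included. \emph{In the rest of this section, $f\in\cF$, $A>0$, and $u$ is a positive solution with $J(u)\le A$. Constants may depend on $j$, $A$ and the five parameters of $\cF$, but not on $f$ or $u$.}

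For $R\ge1$ let $\chi_R(x)=\min\{1,(R-|x|)^+\}$. We have
\[
\|\chi_R(\cdot+z)-\chi_R\|_2^2\le CR^N\min\{1,|z|^2/R\},
\]
so $\cE(\chi_R)=o(R^N)$ as $R\to\infty$, by $(A1)$ and dominated convergence. For $t>0$,
\begin{equation}\label{plateau}
J(t\chi_R)\le\frac{t^2}2\Bigl(\cE(\chi_R)+K|B_R\setminus B_{R-1}|\Bigr)-F(t)|B_{R-1}| .
\end{equation}
Only the values of $f$ on $[0,t]$ enter here. So for any $f$ satisfying $(f1)$, $F(t)>0$ implies $J(t\chi_R)\to-\infty$ as $R\to\infty$.

\begin{lemma}\label{top}
For $\eps\in(0,\eta]$ there is $R(\eps)\ge1$ such that
\[
\lu_\rho<\zeta\quad\text{and}\quad F(\lu_\rho)\le\eps\quad\text{on }\R^N\qquad\text{for all }\rho\ge R(\eps).
\]
\end{lemma}

\begin{proof}
Let $t\in(0,\zeta]$ be the first point with $F(t)=\eps$. By \eqref{plateau}, there is $R=R(\eps)$, independent of $f$, with $J(t\chi_R)<0$. If $\lu_R(x)\ge t$ for some $x$, then $t\chi_R(\cdot-x)\le u$, which contradicts Theorem~\ref{envelope}(ii). Hence $\lu_\rho\le\lu_R<t$ for $\rho\ge R$.
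\end{proof}

The following estimate is the key step.

\begin{prop}\label{key}
For each $n\in\N$ there is a constant $C(n)$ with
\[
\|1_{B_n}*u\|_2+\|1_{B_n}*u\|_\infty\le C(n).
\]
\end{prop}

\begin{proof}
It suffices to find constants $\rho_1$ and $C$ such that
\begin{equation}\label{claim}
\|\lu_{\rho_1}\|_2+\|\lu_{\rho_1}\|_\infty\le C .
\end{equation}
Indeed, Lemma~\ref{basic}(iv) with $R=\rho_1+n$ gives $\lu_{\rho_1}\ge c\,1_{B_n}*u$.

Choose $L$ with $|B_L|>V(2A)$, and then $\eps\in(0,\eta]$ with
\[
\eps\,C_1(L+3)(L+2)^N\le\tfrac12 .
\]
Put $\rho_1=R(\eps)+L$. Let $Z=\{u\le\delta\}$ and $\rho_0=\max_x\operatorname{dist}(x,Z)$. The maximum exists because $u$ tends to zero at infinity. We claim that $\rho_0<\rho_1$.

Suppose not, and put $\rho=\rho_0-L\ge R(\eps)\ge1$. Let $v=\lu_\rho$ and
\[
E=\{v>\delta\}=\{x:\operatorname{dist}(x,Z)>\rho\}.
\]
By the choice of $\rho$, the set $E$ contains a ball of radius $L$. On the other hand, for each $x\in E$ there is $z\in Z$ with $\rho<|x-z|\le\rho+L$. The ball $B_\rho(z)$ does not meet $E$, and its intersection with $B_{L+2}(x)$ contains a unit ball. Thus $|B_{L+2}(x)\setminus E|\ge|B_1|$ for all $x\in E$, and \eqref{isoeq} gives
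\[
\eps|E|\le\eps\,C_1(L+3)(L+2)^ND(v)\le\tfrac12D(v).
\]
By Theorem~\ref{envelope}(i), \eqref{JD} and Lemma~\ref{top},
\[
A\ge J(v)\ge D(v)-\eps|E|\ge\tfrac12D(v).
\]
Hence $|E|\le V(2A)<|B_L|$, a contradiction.

So $\rho_0<\rho_1$, which implies $\lu_{\rho_1}\le\delta$. Now \eqref{JD} gives $\frac m2\|\lu_{\rho_1}\|_2^2\le J(\lu_{\rho_1})\le A$, and \eqref{claim} follows.
\end{proof}

\begin{cor}\label{normbound}
If in addition $f(t)\le K_1t$ for all $t\ge0$, then $\|u\|\le C(K_1)$.
\end{cor}

\begin{proof}
Testing the equation with $u$ gives $\cE(u)\le K_1\|u\|_2^2$. Choose $n$ with $\kappa_n\ge8K_1$. By \eqref{average}, $\|u-\kappa_n^{-1}k_n*u\|_2\le\frac12\|u\|_2$. Since $u\ge0$, it follows that $\|u\|_2\le2n\kappa_n^{-1}\|1_{B_n}*u\|_2$, and Proposition~\ref{key} applies.
\end{proof}

Next we show that $u$ can only have a large maximum at a value where $f$ is large.

\begin{prop}\label{supbound}
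Let $S=\|u\|_\infty$.
\begin{enumerate}
\item[(a)] For each $M>0$ there is a constant $S_0$ such that $S\ge S_0$ implies $f(S)\ge MS$.
\item[(b)] If $j$ satisfies the lower bound in $(f2)$(b), then there are constants $c>0$ and $S_0>1$ such that $S\ge S_0$ implies $f(S)\ge cS\Lambda_s(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{maxpoint} and Proposition~\ref{key}, $f(S)\ge\kappa_nS-nC(n)$. We choose $n$ with $\kappa_n>M$.

(b) Let $\beta=(N-2s)/2>0$, $r_1=r_0/3$ and $H(r)=\sup_x|B_r|^{-1}\int_{B_r(x)}u$. We first prove the Morrey bound
\begin{equation}\label{morrey}
H(r)\le C_2r^{-\beta}\qquad\text{for }0<r\le r_1 .
\end{equation}
Let $r\le r_1$, $x\in\R^N$ and $|h|\le r$. By Theorem~\ref{envelope}(iii), at least one of the two integrals $\int_{B_r(x)}(u-u(\cdot\pm h))^+$ is at most $Cr^{(N+2s)/2}=Cr^{N-\beta}$. In either case, for $\theta\in(0,1)$,
\[
\int_{B_{\theta r}(x)}u\,dy\le\int_{B_{\theta r}(x)}\bigl(u(y+h)+u(y-h)\bigr)dy+Cr^{N-\beta}.
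\]
Averaging over $h\in B_r$ gives
\[
H(\theta r)\le2H(r)+C\theta^{-N}r^{-\beta}.
\]
Fix $\theta$ with $\theta^\beta=\frac14$. Then $(\theta r)^\beta H(\theta r)\le\frac12r^\beta H(r)+C$, while $H(r_1)\le C$ by Proposition~\ref{key}. This proves \eqref{morrey} for $r=\theta^ir_1$, $i\ge0$. The remaining radii follow by inclusion of balls.

Now we insert $j(z)\ge c_0N\int_{|z|}^{r_1}r^{-N-2s-1}dr$, valid for $0<|z|<r_1$, into \eqref{maxpoint}. With $r_S=(2C_2/S)^{1/\beta}$ and $S$ so large that $r_S<r_1$, we obtain
\[
f(S)\ge c\int_0^{r_1}\Bigl(S-\frac1{|B_r|}\int_{B_r(x_0)}u\Bigr)\frac{dr}{r^{1+2s}}\ge\frac{cS}2\int_{r_S}^{r_1}\frac{dr}{r^{1+2s}} .
\]
For large $S$, the last integral is at least a positive multiple of $\Lambda_s(S)$.
\end{proof}

\section{Existence of solutions and ground states}\label{sec5}

We use the following results from \cite[Theorems 1.1 and 1.3, Lemma 4.1]{JW}.
\begin{itemize}
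\item Weakly convergent sequences in $\cD^j$ converge in $L^2_{loc}(\R^N)$.
\item If $(u_n)$ is bounded in $\cD^j$, then either $\int_{\{|u_n|\ge\eps\}}u_n^2\to0$ for every $\eps>0$, or suitable translates of a subsequence have a nonzero weak limit.
\item Functions with bounded support are dense in $\cD^j$.
\end{itemize}

We first treat nonlinearities with
\begin{equation}\label{linear}
f\in\cF\qquad\text{and}\qquad f(t)\le K_1t\quad\text{for }t\ge0,
\end{equation}
and we extend them by $f(t)=-Kt$ for $t<0$. Then $J\in C^1(\cD^j)$.

Every nonzero critical point $u$ of $J$ is a positive solution. Indeed, testing with the negative part of $u$ gives $u\ge0$. By \eqref{resolvent}, which only requires $f(u)\in L^2$, we have $u\le2w_{K_1}*u$. Write $2w_{K_1}=q_1+q_2$ with $q_1,q_2\ge0$, $q_1\in L^2$ and $\|q_2\|_1\le\frac12$. Iteration gives $u\le2\|q_1\|_2\|u\|_2+q_2^{*i}*u$, and the last term tends to $0$ in $L^2$ as $i\to\infty$. So $u$ is bounded.

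Since $m\le K$, we have for all $v\in\cD^j$
\begin{equation}\label{lower}
\min\{2J(v),J'(v)v\}\ge\cE(v)+m\|v\|_2^2-(K_1+m)\int_{\{v>\delta\}}v^2\,dx .
\end{equation}
Choose $n$ with $\kappa_n\ge16(K_1+m)$, and $r_*>0$ with $\kappa_n^{-1}\|k_n\|_2\,r_*\le\delta/2$. If $\|v\|\le r_*$, then $v\le2(v-\kappa_n^{-1}k_n*v)$ on $\{v>\delta\}$. So \eqref{average} and \eqref{lower} give
\begin{equation}\label{small}
\min\{2J(v),J'(v)v\}\ge\min\{\tfrac12,m\}\|v\|^2\qquad\text{for }\|v\|\le r_* .
\end{equation}
In particular, every nonzero critical point satisfies $\|u\|>r_*$. It also satisfies $J(u)\ge0$, by Theorem~\ref{envelope}(ii).

\begin{lemma}\label{split}
Assume \eqref{linear}, and let $(u_n)\subset\cD^j$ be bounded with $J'(u_n)\to0$ and $J(u_n)\to\ell$. Then $\ell\ge0$. If $\|u_n\|\not\to0$, then translates of a subsequence converge weakly to a positive solution $u$ with $J(u)\le\ell$.
\end{lemma}

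\begin{proof}
We use induction on an integer $i\ge0$ with $\limsup\|u_n\|^2<ir_*^2$. The case $i=0$ is void. If $\|u_n\|\to0$, then $\ell=0$. Otherwise we pass to a subsequence with $\inf\|u_n\|>0$. By \eqref{lower}, $\int_{\{u_n>\delta\}}u_n^2$ does not tend to zero. After translating and passing to a further subsequence, we thus have $u_n\rightharpoonup u\ne0$ in $\cD^j$ and $u_n\to u$ in $L^2_{loc}$. Then $f(u_n)\rightharpoonup f(u)$ in $L^2$, so $J'(u)=0$.

Choose $R_n\to\infty$ so slowly that $1_{B_{R_n}}u_n\to u$ in $L^2$. Choose $\phi_n\to u$ in $\cD^j$ with $\phi_n=0$ outside $B_{R_n}$, and put $v_n=u_n-\phi_n$. Then $v_n=u_n$ outside $B_{R_n}$, and $1_{B_{R_n}}v_n\to0$ in $L^2$. By the continuity of superposition operators,
\[
f(u_n)-f(v_n)=f(1_{B_{R_n}}u_n)-f(1_{B_{R_n}}v_n)\to f(u)\quad\text{in }L^2,
\]
and likewise $F(u_n)-F(v_n)\to F(u)$ in $L^1$. Consequently,
\[
J'(v_n)\to0,\qquad J(v_n)\to\ell-J(u),\qquad\|v_n\|^2=\|u_n\|^2-\|u\|^2+o(1).
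\]
Since $\|u\|>r_*$, the induction hypothesis applies to $(v_n)$. It gives $\ell\ge J(u)\ge0$.
\end{proof}

We recall the monotonicity trick \cite[Theorem 1.1]{Je}. Let $P,Q$ be $C^1$ functionals on a Banach space with $Q\ge0$ and $P(v)\to\infty$ as $\|v\|\to\infty$, and let $J^\mu=P-\mu Q$ for $\mu$ in an interval of positive numbers. Suppose that there are points $v_1,v_2$ such that, for each $\mu$, the minimax value $b_\mu$ of $J^\mu$ over paths from $v_1$ to $v_2$ exceeds $\max\{J^\mu(v_1),J^\mu(v_2)\}$. Then for almost every $\mu$, the functional $J^\mu$ has a bounded Palais--Smale sequence at level $b_\mu$.

\begin{prop}\label{existlinear}
Assume \eqref{linear} and $F(\zeta)>\eta$. For every $\gamma\in\Gamma$ there is a positive solution with $J(u)\le\max J\circ\gamma$.
\end{prop}

\begin{proof}
Let
\[
P(v)=\frac12\cE(v)+\frac K2\|v\|_2^2,\qquad Q(v)=\int\Bigl(F(v)+\frac K2v^2\Bigr)dx\ge0 .
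\]
Then $J^\mu=P-\mu Q$ is the energy for the nonlinearity $f_\mu(t)=\mu(f(t)+Kt)-Kt$. For $\mu\in(0,1]$ and $t\ge0$ we have $-Kt\le f_\mu(t)\le f(t)$. As $\mu\to1$, the functionals $J^\mu$ and their derivatives converge to $J$ and $J'$ uniformly on bounded sets. So there is $\mu_0\in(0,1)$ such that, for $\mu\in[\mu_0,1]$, the function $f_\mu$ satisfies \eqref{linear} and $J^\mu(\gamma(1))<0$. By \eqref{small}, the minimax value over paths in $\cD^j$ from $0$ to $\gamma(1)$ satisfies
\[
0<b_\mu\le\max J^\mu\circ\gamma .
\]

The monotonicity trick and Lemma~\ref{split} give $\mu_n\to1$ and positive solutions $u_n$ of $Iu_n=f_{\mu_n}(u_n)$ with
\[
\|u_n\|>r_*,\qquad 0\le J^{\mu_n}(u_n)\le\max J\circ\gamma+o(1).
\]
By Corollary~\ref{normbound}, $(u_n)$ is bounded in $\cD^j$. A subsequence is therefore a bounded Palais--Smale sequence for $J$ at a level $\ell\le\max J\circ\gamma$. A second application of Lemma~\ref{split} gives the claim.
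\end{proof}

General nonlinearities are handled by the truncation
\[
f^T(t)=f(t)\quad\text{for }0\le t\le T,\qquad f^T(t)=\frac{f(T)}T\,t\quad\text{for }t\ge T .
\]

\begin{proof}[Proof of Theorem~\ref{main}]
Condition $(BL)$ is necessary by Corollary~\ref{necessary}. Conversely, assume $(BL)$ and fix $\eta\in(0,F(\zeta))$. By \eqref{plateau}, $\Gamma$ is nonempty. Let $\gamma\in\Gamma$ and
\[
T_0=\max\bigl\{\zeta,\max_\tau\|\gamma(\tau)\|_\infty\bigr\}.
\]
For $T\ge T_0$, the truncation does not change the energy along $\gamma$, and $f^T$ satisfies \eqref{linear} with suitable constants. By Proposition~\ref{existlinear}, the equation with $f^T$ has a positive solution $u$ of energy at most $A:=\max J\circ\gamma$. It remains to choose $T$ so that $S=\|u\|_\infty<T$.

If $f(T)\le0$ for some $T\ge T_0$, we take this $T$. Since $f^T(S)>0$ by \eqref{maxpoint}, we get $S<T$.

Otherwise $f>0$ on $[T_0,\infty)$. Then all $f^T$ with $T\ge T_0$ belong to one class $\cF$, so the constants in Proposition~\ref{supbound} do not depend on $T$.

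In case (a) of $(f2)$, fix $M>\liminf_{t\to\infty}f(t)/t$ and choose $T\ge\max\{T_0,S_0\}$ with $f(T)/T<M$. If $S\ge T$, then $f(T)/T=f^T(S)/S\ge M$, a contradiction.

In case (b), choose $T\ge\max\{T_0,S_0\}$ with $f(T)/T<c\Lambda_s(T)$. If $S\ge T$, then
\[
f(T)/T=f^T(S)/S\ge c\Lambda_s(S)\ge c\Lambda_s(T),
\]
again a contradiction.

In all cases, $u$ is a positive solution of \eqref{eq} with $J(u)\le\max J\circ\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}]
(i) The preceding proof shows that the infimum is at most $b$. For the opposite inequality, let $u$ be any positive solution and $S=\|u\|_\infty$. By Corollary~\ref{necessary}, there is $t\le S$ with $F(t)>0$. The function $\phi=\max\{u,t\chi_R\}$ satisfies
\[
\cE(\phi)\le\cE(u)+\cE(t\chi_R),\qquad|F(\phi)-F(t\chi_R)|\le Cu\in L^1 .
\]
By \eqref{plateau}, we can therefore fix $R$ with $J(\phi)<0$. For large $\rho_2$ we have $\uu_{\rho_2}\ge\phi$, and Proposition~\ref{compare}(ii) gives $J(\uu_{\rho_2})<0$.

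Define $U_{-\infty}=0$, $U_\rho=\lu_{-\rho}$ for $\rho<0$, and $U_\rho=\uu_\rho$ for $0\le\rho\le\rho_2$. These functions lie in $X$, are bounded by $S$, and satisfy $J(U_\rho)\le J(u)$. By dominated convergence, $\rho\mapsto U_\rho$ is continuous from $[-\infty,\rho_2]$ to $L^1$. Given $\eps>0$, choose a finite partition of this interval such that consecutive functions have $L^1$ distance at most $\eps$, and join them by line segments. The resulting path belongs to $\Gamma$. Since $\cE$ is convex and $F$ is Lipschitz on $[0,S]$, we have $J\le J(u)+C\eps$ along it. Hence $b\le J(u)$.

(ii) Fix $A>0$. There is $T\ge\zeta$ such that all positive solutions with $J(u)\le A$ satisfy $u\le T$. If $f\le0$ near infinity, this follows from \eqref{maxpoint}. If $f\ge0$ near infinity, then $f$ belongs to a class $\cF$, and it follows from Proposition~\ref{supbound}. These functions thus solve the equation with $f^T$, and Corollary~\ref{normbound} bounds them in $\cD^j$.

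Now take $A=b+1$ and a sequence of positive solutions with energies at most $A$ and tending to $b$. It is a bounded Palais--Smale sequence for the truncated functional, with norms larger than $r_*$. Lemma~\ref{split} gives a positive solution $u$ for $f^T$ with energy at most $b$. As a weak limit of translates of the sequence, it satisfies $u\le T$. So $u$ solves \eqref{eq}, and $J(u)=b$ by (i). Finally, $0<\lu_\rho\le\delta$ for large $\rho$, whence $b\ge J(\lu_\rho)>0$.
\end{proof}

\section{Dimension one and integrable kernels}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{oned}]
In the proof of the existence part of Theorem~\ref{main}, the assumption $N\ge2$ was used only to establish \eqref{claim}. We prove \eqref{claim} for $N=1$ in a smaller class of nonlinearities.

Choose $0<\zeta_1<\zeta_0<\zeta$ with $f>0$ on $[\zeta_1,\zeta]$. For small $m,\eta>0$ we have $F(\zeta)>\eta$ and
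\begin{equation}\label{class1}
F(t)\le-\frac m2t^2\quad\text{on }[0,\zeta_1],\qquad f>\eta\quad\text{on }[\zeta_1,\zeta].
\end{equation}
We add \eqref{class1} to the definition of $\cF$. These conditions are preserved by the truncations $f^T$ with $T\ge\zeta$, and by the perturbations $f_\mu$ with $\mu\le1$ close to $1$.

Let $f$ now be any member of this class, and let $u$ be a positive solution with $J(u)\le A$. By Lemma~\ref{top}, $v=\lu_{R(\eta)}$ satisfies $v<\zeta$. Suppose that $v>\zeta_1$ on an interval $[x_1-L,x_1+L]$. Then \eqref{touch} gives $I_\lambda v\ge\eta-\eps_\lambda$ on this interval. Fix $0\le\vartheta\in C_c^\infty(-1,1)$ with integral one, and put $\phi(x)=\vartheta((x-x_1)/L)$. Multiplying by $\phi$, integrating, and letting $\lambda\to\infty$, we get
\[
\eta L\le\int vI\phi\,dx\le\zeta\|I\phi\|_1\le C\zeta L\int\min\{1,|z|^2/L^2\}j(z)\,dz .
\]
The last integral tends to $0$ as $L\to\infty$. So this is impossible for some large $L$ which does not depend on $f$ or $u$. With $\rho_1=R(\eta)+L$, we conclude that $\lu_{\rho_1}\le\zeta_1$. Then \eqref{class1} and Theorem~\ref{envelope}(i) give
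\[
\frac m2\|\lu_{\rho_1}\|_2^2\le J(\lu_{\rho_1})\le A,
\]
which proves \eqref{claim}.
\end{proof}

\begin{remark}\label{integrable}
Let $j$ satisfy $(A1)$ but not $(A2)$. Then the equivalence in Theorem~\ref{main} fails, because of discontinuous solutions of the kind studied in \cite{BC}. To see this, put $K=2\|j\|_1$ and
\[
f(t)=-Kt\ \text{ on }[0,1],\qquad f(t)=K(2t-3)\ \text{ on }[1,2],\qquad f(t)=K(3-t)\ \text{ on }[2,\infty).
\]
This function satisfies $(f1)$ and $(f2)$, and $F\le0$ everywhere. By the Neumann series, $K(K+I)^{-1}$ is the convolution with a probability measure $w$ which has an atom of mass $2/3$ at the origin. Let $E$ be any measurable set with $0<|E|<\infty$, and put $u=3\,w*1_E$. Then $2\le u\le3$ on $E$, and $0\le u\le1$ outside $E$. Hence
\[
Iu=K(3\cdot1_E-u)=f(u),
\]
and $u$ is a positive solution although $(BL)$ fails.
\end{remark}

\end{document}
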